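\documentclass[aps,prl,onecolumn,nofootinbib,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assume}{Postulate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\mathcal{V}}
\newcommand{\head}[1]{\medskip\noindent\textbf{\textit{#1.---}}}

\begin{document}
\title{Positivity leaves only quantum and classical mechanics\\ in generalised phase space theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which generalised phase space theories give non-negative probabilities. The equation of motion of such a theory contains a free kernel, or a free sequence of coefficients, in place of Planck's constant. We show that if even one state has a non-negative momentum distribution after every potential pulse, then the evolution is given by the Moyal bracket for some $\hbar>0$ or by the Poisson bracket. That state is then the Wigner function of a density operator for the same $\hbar$, or a probability measure, respectively. Neither the Jacobi identity nor the existence of any quantum state is assumed. For $\hbar>0$ every state occupies a phase space volume of at least $h=2\pi\hbar$, and the generalised eigenstates of a discrete energy measurement occupy integer multiples of $h$. Interacting degrees of freedom must share one value of $\hbar$.
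\end{abstract}
\maketitle

\head{Introduction}Generalised probabilistic theories (GPTs) describe a system through the statistics of its measurements, and so let us ask which features of quantum theory could have been different~\cite{Hardy,Barrett}. For a particle the natural setting is phase space. States are quasi-probability distributions, of which Liouville densities and Wigner functions are two examples~\cite{Lin,PK22}.

In Ref.~\cite{PK23}, Pl\'avala and Kleinmann gave such theories a dynamics by turning the coefficients of the Moyal bracket into free parameters. In Refs.~\cite{JTD,JTDlong}, Jiang, Terno and Dahlsten derived from physical postulates an equation of motion in which an arbitrary kernel $\mathcal K(k)$ replaces Planck's constant. They also introduced a second, independent Planck constant, the phase space volume of a state. They found no principle excluding a general kernel, and proposed both freedoms as routes to new forms of mechanics.

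Two restrictions on the bracket are known. The Jacobi identity singles out the Moyal bracket~\cite{Fletcher}, but it has no evident operational justification~\cite{PK23}. Closest to our work, Huber and Kleinmann~\cite{HK} recently showed that the coefficients take their quantum values if a specific quantum state $\rho_{012}$ belongs to the theory and its momentum marginal stays positive at all times. That theorem takes a piece of quantum theory as its input. It does not constrain a theory which lacks the state in question, and a post-quantum bracket would be expected to come with its own states. One might hope, for instance, that sufficiently noisy states tolerate a slightly modified bracket.

We show that no choice of states helps. We find all pairs of a bracket and a state for which the momentum distribution is non-negative after an arbitrary potential pulse: they are the quantum pairs, with any value of $\hbar$, and the classical pairs. For every other bracket, \emph{every} state gives a negative probability after some pulse. The result covers both the kernels of Ref.~\cite{JTD} and the power series of Refs.~\cite{PK23,HK}, and it yields density operators as a conclusion.

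We first fix the representation and the positivity requirement. We then treat (i) the equation of motion, (ii) the states, (iii) state volume and energy, and (iv) several degrees of freedom. The derivations are given in full in the Supplementary Material.

\head{Phase space representation}We describe a real normalised quasi-probability distribution $f(q,p)$ by its Fourier transforms
\begin{equation}
F_\eta(dq)=dq\int e^{i\eta p}f(q,p)\,dp,\qquad \chi(\xi,\eta)=\int e^{i\xi q}F_\eta(dq).
\end{equation}
We call $f$ a \emph{state} if each $F_\eta$ is a finite complex measure and $\eta\mapsto F_\eta$ is continuous in the total variation norm. This is only a regularity condition. It holds for integrable functions, finite signed measures and Wigner functions of trace-class operators, positive or not.

With $\Lambda=\overleftarrow{\partial_p}\overrightarrow{\partial_q}-\overleftarrow{\partial_q}\overrightarrow{\partial_p}$, the equation of motion of Ref.~\cite{JTD} is
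\begin{equation}
\frac{\partial f}{\partial t}=f\,\phi(\Lambda)\,H,\qquad \phi(s)=\int \mathcal K(k)\sin\frac{ks}{2}\,dk. \label{eom}
\end{equation}
The Moyal and Poisson brackets correspond to $\phi=S_\hbar$ and $\phi=S_0$, where
\begin{equation}
S_k(s)=\frac2k\sin\frac{ks}{2},\qquad S_0(s)=s .
\end{equation}
We consider two classes of brackets, each with a family of potentials on which it is defined.
\begin{itemize}
\item \emph{Kernel class.} Here $\phi$ is any real, odd, continuous function with $\phi'(0)=1$. The potentials are real trigonometric polynomials with arbitrary wave numbers. The slope $\phi'(0)$ is the response to a uniform force, and a non-zero value can be absorbed by rescaling time.
\item \emph{Series class.} Here $\phi(s)=\sum_{n\ge0}(-1)^nc_ns^{2n+1}$ with $c_0=1$ and otherwise arbitrary real $c_n$, as in Ref.~\cite{PK23}. The series need not converge. The potentials are real polynomials.
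\end{itemize}

\head{Positivity after a pulse}A \emph{pulse} is the evolution under $H=V(q)$ for unit time. By Eq.~\eqref{eom} it multiplies $F_\eta(dq)$ by $e^{-i\Phi_V(q,\eta)}$. The real phase $\Phi_V$ is linear in $V$, and in the two classes it is
\begin{equation}
\Phi_{\sin(\kappa q+\theta)}=\phi(\kappa\eta)\cos(\kappa q+\theta),\qquad
\Phi_V=\sum_n c_n\eta^{2n+1}V^{(2n+1)}(q). \label{phase}
\end{equation}
The momentum marginal after the pulse has the characteristic function
\begin{equation}
C_V(\eta)=\int e^{-i\Phi_V(q,\eta)}F_\eta(dq). \label{CV}
\end{equation}
We call $f$ \emph{admissible} if this marginal is a probability distribution for every potential of the class. Equivalently, every $C_V$ is positive definite.

Positivity of the marginal is a postulate in Refs.~\cite{PK23,HK}. In the framework of Ref.~\cite{JTD} it follows, for square-integrable states, from the generalised Born rule and the canonical symmetries. Nor is it essential that the pulse omits the kinetic energy. A state is admissible if, under each time-independent $H=p^2/2m+V(q)$, it has an evolution along which all quadratures have probability distributions. Both statements are proved in Sec.~\ref{sec:origin} of the Supplementary Material.

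\head{Equation of motion from positivity}Our main result is the following.

\begin{theorem}\label{main}
Let $\phi$ belong to either class and let $f$ be a state. Then $f$ is admissible if and only if one of the following holds:
\begin{itemize}
\item[(Q)] $\phi=S_\hbar$ for some $\hbar>0$, and $f$ is the Wigner function, for that $\hbar$, of a density operator;
\item[(C)] $\phi=S_0$, and $f$ is a probability measure.
\end{itemize}
\end{theorem}

We outline the mechanism for the kernel class. Apply a grating $V=-\lambda\sin(\kappa q-a)$ with a random offset $a$, and record $p/\kappa$. As $\kappa\to\infty$ the initial state drops out, and the characteristic function tends to the Bessel function
\begin{equation}
J_0\big(\lambda\phi(s)\big). \label{bessel}
\end{equation}
This must be positive definite for every $\lambda$. For $\phi=S_\hbar$ it equals $\sum_nJ_n(\lambda/\hbar)^2e^{in\hbar s}$, the familiar Kapitza--Dirac diffraction pattern.

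Weak gratings show that $|\phi(s-s')|$ is the distance between two points of a curve in Hilbert space. Near the origin this implies
\begin{equation}
|\phi\,\phi''|\le 1-\phi'^2 . \label{weak}
\end{equation}
Strong gratings produce fringes on top of the classical momentum distribution, with visibility $[(1-\phi'^2)/|\phi\phi''|]^{1/2}$. Dark fringes cannot have negative probability, so on a suitable interval
\begin{equation}
|\phi\,\phi''|\ge 1-\phi'^2 . \label{strong}
\end{equation}
The only curves that satisfy both are circles and straight lines. A circle of radius $1/\hbar$ has chord length $|S_\hbar|$ and gives quantum mechanics. The line gives classical mechanics. In the series class, the same fringe bound applied to polynomial potentials fixes the $c_n$ one at a time.

As an example, take a mixture of commutation relations~\cite{JTDlong}, in which $k\mathcal K(k)/2$ is a probability distribution of bounded support. For small $s$,
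\begin{equation}
|\phi\phi''|-(1-\phi'^2)=-\frac{\operatorname{Var}(k^2)}{192}\,s^4+O(s^6).
\end{equation}
Any spread in the dynamical Planck constant thus pushes the visibility above one.

\head{States from positivity}Once the bracket is known, pulses also test the state. A rapidly oscillating phase acts on the undiffracted beam as an arbitrary complex amplitude mask, a device known from phase-only holography~\cite{KJ}. We show that this suffices to test the positivity of the whole operator associated with $f$.

Theorem~\ref{main} therefore lists the dynamics allowed by any given state. The values of $\hbar>0$ for which $f$ is a Wigner function, together with $0$ if $f\ge0$, form the non-negative part of its Narcowich--Wigner spectrum~\cite{Narcowich}. The brackets compatible with $f$ are exactly the $S_\hbar$ with $\hbar$ in this set. For the Wigner function of a pure state with Planck constant $\hbar_0$, the spectrum is $[-\hbar_0,\hbar_0]$ if the state is Gaussian and $\{\pm\hbar_0\}$ otherwise, by the theorem of Dias and Prata~\cite{DP}. This gives the following.

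\begin{corollary}
The only bracket for which a non-Gaussian pure quantum state is admissible is the Moyal bracket with its own $\hbar_0$. A Gaussian pure state is admissible exactly for the brackets $S_\hbar$ with $0\le\hbar\le\hbar_0$.
\end{corollary}

With pulses as the test, the effect found in Ref.~\cite{HK} thus occurs for every non-Gaussian pure state.

\head{State volume and energy}Ref.~\cite{JTD} assigns to a square-integrable state the volume $\vol_f=(\int f^2dqdp)^{-1}$. States $g_i$ form a \emph{state-dual measurement}, with Born rule $P(i|f)=\vol_{g_i}\int g_if\,dqdp$, if $\sum_i\vol_{g_i}g_i=1$. We understand the sum in the sense of tempered distributions. The generalised energy eigenstates are postulated there to form such a measurement, and for a discrete spectrum $H=\sum_iE_i\vol_{g_i}g_i$. Positivity ties these volumes to the dynamical Planck constant.

\begin{corollary}\label{volume}
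Suppose that the bracket is not the Poisson bracket, and let $h=2\pi\hbar$ with $\hbar$ from Theorem~\ref{main}. Every admissible state has $\vol_f\ge h$, with equality exactly for pure quantum states. If admissible states $g_i$ form a state-dual measurement, then
\begin{equation}
\vol_{g_i}=n_ih,\qquad n_i\in\{1,2,3,\dots\},
\end{equation}
and the $\vol_{g_i}g_i$ are the Weyl symbols of mutually orthogonal projectors of rank $n_i$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, $f$ is the Wigner function of some $\hat\rho$, so $\vol_f=h/\Tr\hat\rho^2$. Likewise $\vol_{g_i}g_i$ is the Weyl symbol of $\hat A_i=\hat\rho_i/\Tr\hat\rho_i^2\ge0$. Pairing the completeness condition with the Wigner function of a Schwartz vector $\psi$ gives $\sum_i\langle\psi|\hat A_i|\psi\rangle=\|\psi\|^2$. Hence every finite sum of the $\hat A_i$ is at most $1$. Also $\Tr\hat A_i^2=\Tr\hat A_i=\vol_{g_i}/h$. The positive operator $\hat A_i-\hat A_i^2$ is then traceless and vanishes, so $\hat A_i$ is a projector of rank $\vol_{g_i}/h$. Projectors whose sum is at most $1$ are orthogonal.
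\end{proof}

The generalised expansion of $H$ is therefore an ordinary spectral decomposition. Every integer $n$ occurs. The density operators with $\hat\rho\le1/n$ form a convex, unitarily invariant set, and its extreme points are normalised projectors of volume $nh$. The case $n=2$ is the example given in Ref.~\cite{JTD}. The two Planck constants can thus differ, but for energy eigenstates only by an integer factor.

\head{Several degrees of freedom}For $N$ degrees of freedom we allow any bracket $f\phi(\Lambda_1,\dots,\Lambda_N)H$ with $\phi$ real, odd and continuous, and $\phi(\mathbf s)=\sum_js_j+o(|\mathbf s|)$. The potentials are trigonometric polynomials in all the coordinates, so they include interactions. States and admissibility are defined as before.

\begin{corollary}\label{many}
If an admissible state exists, then $\phi(\mathbf s)=S_\hbar(s_1+\dots+s_N)$ for a single $\hbar\ge0$.
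\end{corollary}

The universality of $\hbar$ was previously derived from algebraic requirements on the bracket~\cite{CS,Sahoo}. Here it follows from the probabilities of one state. An example is the quantum--classical bracket $\phi=S_\hbar(s_1)+s_2\cos(\hbar s_1/2)$~\cite{Aleksandrov}, which is known not to preserve positivity in general~\cite{BT,Terno}. By Corollary~\ref{many}, no restriction of the initial states can repair it.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Concept & Generalised framework~\cite{JTD,PK23} & With positivity after pulses\\\hline
Dynamics & Free kernel or free coefficients & $\phi=S_\hbar$ for one $\hbar\ge0$\\\hline
States & Quasi-probability distributions & Wigner functions or probability measures\\\hline
State volume & Independent of the dynamics & At least $h$\\\hline
Discrete energy eigenstates & Pure stationary states & Normalised projectors of volume $n_ih$ (if $\hbar>0$)\\\hline
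\end{tabular}
\caption{The freedoms of the generalised framework and what remains of them.}\label{compare}
\end{table}

\head{Summary and outlook}We have classified the brackets and states of generalised phase space mechanics that give non-negative momentum probabilities after a potential pulse (Table~\ref{compare}). The free function in the equation of motion reduces to one number. That number also determines which states can occur and sets the unit of state volume.

The theorem assumes that arbitrarily fine and strong potentials are available, and this points to three further questions. (i) Models that use only quadratic Hamiltonians~\cite{PK22,BRS} are not excluded, and we do not know the smallest family of potentials for which the conclusion holds. (ii) Each excluded pair fails for some pulse of finite strength, but we have not bounded that strength or the size of the negative probability. Such bounds would constrain effective theories with a cut-off. (iii) Eq.~\eqref{eom} is reversible, and one may ask how much diffusion would make a general kernel consistent.

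\begin{thebibliography}{99}
\bibitem{Hardy} L. Hardy, arXiv:quant-ph/0101012.
\bibitem{Barrett} J. Barrett, Phys. Rev. A \textbf{75}, 032304 (2007).
\bibitem{Lin} Y. L. Lin and O. C. O. Dahlsten, Phys. Rev. A \textbf{102}, 062210 (2020).
\bibitem{PK22} M. Pl\'avala and M. Kleinmann, \emph{Operational theories in phase space: toy model for the harmonic oscillator}, arXiv:2101.08323.
\bibitem{PK23} M. Pl\'avala and M. Kleinmann, \emph{Generalized dynamical theories in phase space and the hydrogen atom}, arXiv:2212.12267.
\bibitem{JTD} L. Jiang, D. R. Terno and O. Dahlsten, \emph{Unification of energy concepts in generalised phase space theories}, arXiv:2403.01398.
\bibitem{JTDlong} L. Jiang, D. R. Terno and O. Dahlsten, \emph{From reasonable postulates to generalised Hamiltonian systems}, arXiv:2403.00038.
\bibitem{Fletcher} P. Fletcher, Phys. Lett. B \textbf{248}, 323 (1990).
\bibitem{HK} J. D. Huber and M. Kleinmann, \emph{Certain quantum states already require quantum time evolution}, arXiv:2610.32937.
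\bibitem{KJ} J. P. Kirk and A. L. Jones, J. Opt. Soc. Am. \textbf{61}, 1023 (1971).
\bibitem{Narcowich} F. J. Narcowich, J. Math. Phys. \textbf{29}, 2036 (1988).
\bibitem{DP} N. C. Dias and J. N. Prata, \emph{The Narcowich-Wigner spectrum of a pure state}, arXiv:0812.0043.
\bibitem{CS} J. Caro and L. L. Salcedo, \emph{Impediments to mixing classical and quantum dynamics}, arXiv:quant-ph/9812046.
\bibitem{Sahoo} D. Sahoo, \emph{Mixing quantum and classical mechanics and uniqueness of Planck's constant}, arXiv:quant-ph/0301044.
\bibitem{Aleksandrov} I. V. Aleksandrov, Z. Naturforsch. A \textbf{36}, 902 (1981).
\bibitem{BT} W. Boucher and J. Traschen, Phys. Rev. D \textbf{37}, 3522 (1988).
\bibitem{Terno} D. R. Terno, \emph{Classical-quantum hybrid models}, arXiv:2309.05014.
\bibitem{BRS} S. D. Bartlett, T. Rudolph and R. W. Spekkens, Phys. Rev. A \textbf{86}, 012103 (2012).
\bibitem{Schoenberg} I. J. Schoenberg, Trans. Amer. Math. Soc. \textbf{44}, 522 (1938).
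\bibitem{vNS} J. von Neumann and I. J. Schoenberg, Trans. Amer. Math. Soc. \textbf{50}, 226 (1941).
\bibitem{KLM} D. Kastler, Commun. Math. Phys. \textbf{1}, 14 (1965); G. Loupias and S. Miracle-Sole, Commun. Math. Phys. \textbf{2}, 31 (1966).
\end{thebibliography}

\clearpage
\setcounter{secnumdepth}{1}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\large\textbf{Supplementary Material}}\end{center}

\section{List of postulates and quoted results}

\begin{assume}[Evolution]\label{P1}
The function $\phi$ belongs to the kernel class or the series class. A pulse multiplies $F_\eta$ by $e^{-i\Phi_V}$, with $\Phi_V$ given by Eq.~\eqref{phase}.
\end{assume}

\begin{assume}[One admissible state]\label{P2}
There is a state $f$ for which $C_V$ in Eq.~\eqref{CV} is positive definite for every potential of the class.
\end{assume}

We fix units so that all variables are dimensionless, and write $\tilde w(z)=\overline{w(-z)}$. A continuous function $C$ is positive definite if and only if $\int C\,(w*\tilde w)\ge0$ for all $w\in C_c^\infty$. The property is preserved by averages, products, and pointwise or distributional limits. If $C$ is positive definite and $C(s_*)=C(0)$, then $C$ has period $s_*$. A \emph{regular value} of a function is a value not taken at any critical point; this includes values not taken at all.

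We use three classical theorems.
\begin{itemize}
\item \emph{Bochner.} A continuous function on $\R^N$ with $C(0)=1$ is positive definite if and only if it is the characteristic function of a probability measure.
\item \emph{Schoenberg and von Neumann}~\cite{Schoenberg,vNS}. Let $\psi$ be real, even and continuous on $\R^N$ with $\psi(0)=0$. Suppose that it is conditionally negative definite, i.e.\ $\sum_{j,l} z_j\bar z_l\psi(s_j-s_l)\le0$ whenever $\sum_j z_j=0$. Then $\sqrt{\psi(s-s')}$ is a Hilbert space distance, so $\sqrt\psi$ is subadditive. For $N=1$, $\psi(s)=\int S_k(s)^2\mu(dk)$ for a positive measure $\mu$ on $[0,\infty)$.
\item \emph{Kastler, Loupias and Miracle-Sole} (KLM)~\cite{KLM}. Let $\hbar>0$. A continuous $\chi$ with $\chi(0,0)=1$ is the Fourier transform of the Wigner function of a density operator if and only if, for all finite families $(\xi_j,\eta_j)\in\R^2$ and $z_j\in\mathbb C$,
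\begin{equation}
\sum_{j,l}z_j\bar z_l\,\chi(\xi_j-\xi_l,\eta_j-\eta_l)\,e^{i\hbar(\xi_l\eta_j-\xi_j\eta_l)/2}\ge0. \label{klm}
\end{equation}
\end{itemize}

The `if' part of Theorem~\ref{main} is immediate. In case (Q), $C_V$ is the characteristic function of momentum in the state $e^{-iV(\hat q)/\hbar}\hat\rho\,e^{iV(\hat q)/\hbar}$. In case (C) it is that of the random variable $p-V'(q)$. Sections~\ref{sec:remove}--\ref{sec:states} prove the converse.

\section{Removing the initial state}\label{sec:remove}

We assume Postulates~\ref{P1} and~\ref{P2} and derive conditions that involve only $\phi$. Let $U(x)$ be a $2\pi$-periodic potential in the kernel class, or a polynomial of degree $d+1\ge3$ in the series class. Integrals over $x$ run over the circle in the first case and over $\R$ in the second.

Put $\gamma_s(x)=\Phi_U(x,s)/s$, so that $\gamma_s\to U'$ as $s\to0$. In the polynomial case $\gamma_s$ has degree $d$, and its leading coefficient does not depend on $s$. If $|\gamma_s(x)-u|\le R$, then $x$ lies within a constant times $R^{1/d}$ of one of the $d$ complex roots of $\gamma_s-u$. Hence
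\begin{equation}
\big|\{x:|\gamma_s(x)-u|\le R\}\big|\le \mathrm{const}\cdot R^{1/d},\quad\text{uniformly in $s$ and $u$.} \label{sublevel}
\end{equation}

\begin{lemma}\label{remove}
(i) For periodic $U$ and every real $\lambda$, the function $G_\lambda(s)=\frac1{2\pi}\int e^{i\lambda\Phi_U(x,s)}dx$ is positive definite.

(ii) In both cases the functional
\begin{equation}
D[W]=\iint W\big(\Phi_U(x,s),s\big)\,dx\,ds
\end{equation}
satisfies $D[w*\tilde w]\ge0$ for all $w\in C_c^\infty(\R^2)$.
\end{lemma}

\begin{proof}
For $V(q)=-\lambda U(\kappa q-a)$, Eq.~\eqref{phase} gives $\Phi_V(q,\eta)=-\lambda\Phi_U(\kappa q-a,\kappa\eta)$. Thus
\begin{equation}
s\mapsto\int e^{i\lambda\Phi_U(\kappa q-a,s)}F_{s/\kappa}(dq) \label{scaled}
\end{equation}
is positive definite. In the periodic case its average over $a$ is $\chi(0,s/\kappa)G_\lambda(s)$. Letting $\kappa\to\infty$ proves (i).

For (ii), write $w(r,s)=\int w_\lambda(s)e^{i\lambda r}d\lambda$. Then $W=w*\tilde w$ equals $2\pi\int(w_\lambda*\tilde w_\lambda)(s)e^{i\lambda r}d\lambda$. Pairing Eq.~\eqref{scaled} with $w_\lambda*\tilde w_\lambda$ and integrating over $\lambda$ gives
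\[
\int ds\int W\big(\Phi_U(\kappa q-a,s),s\big)F_{s/\kappa}(dq)\ge0 .
\]
The integral $\int|W(\Phi_U(x,s),s)|dx$ has compact support in $s$. It is bounded in the periodic case, and is $O(|s|^{-1/d})$ in the polynomial case by Eq.~\eqref{sublevel}. It is therefore integrable, and we may integrate over $a$ to obtain
\[
\int ds\,\chi(0,s/\kappa)\int W\big(\Phi_U(x,s),s\big)dx\ge0 .
\]
Dominated convergence as $\kappa\to\infty$ proves (ii).
\end{proof}

\section{The fringe bound}

From now on $U$ is $\sin x$ or an odd polynomial of degree at least three, unless stated otherwise. Then $\Phi=\Phi_U$ is even in $x$ and odd in $s$. Write $r(s)=\Phi(0,s)$.

\begin{lemma}\label{fringe}
Assume Postulates~\ref{P1} and~\ref{P2}. Let $r$ be $C^2$ near $s_0>0$, and put
\[
r_0=r(s_0),\qquad u=r'(s_0),\qquad \alpha=\partial_x^2\Phi(0,s_0),\qquad \beta=r''(s_0).
\]
Suppose that
\begin{itemize}
\item[(a)] $\alpha\beta\ne0$, and $\Phi(x,s_0)\ne r_0$ for $x\ne0$;
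\item[(b)] $u$ is a regular value of $U'$;
\item[(c)] $\ell r_0$ is a regular value of $\Phi(\cdot,\ell s_0)$ for every integer $\ell\ge2$.
\end{itemize}
Then
\begin{equation}
\frac{2}{\sqrt{|\alpha\beta|}}\le\nu(u):=\sum_{x:\,U'(x)=u}\frac1{|U''(x)|}. \label{fb}
\end{equation}
\end{lemma}

The right side is the classical density of the momentum transfer and the left side is the amplitude of a fringe. Condition (c) says that the fringe has no higher harmonics which could fill in its minima.

\begin{proof}
Take $w\in C_c^\infty(\R^2)$ with $\int w(v,y)dv=0$ for every $y$. Then $W=w*\tilde w$ has the same property. Write $W(v,y)=\iint\hat W(\lambda,p)e^{i(\lambda v+py)}d\lambda dp$. We have $\hat W=4\pi^2|\hat w|^2$, and $\hat W/\lambda$ is integrable.

Let $L_\epsilon(r,s)=\big((r-us)/\epsilon^2,\,s/\epsilon\big)$. Apply Lemma~\ref{remove}(ii) to the test function $\sum_{j=1}^Me^{ij\theta}w\big(L_\epsilon(r-jr_0,s-js_0)\big)$. After division by a positive factor, the result is
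\begin{equation}
\sum_{|\ell|<M}(M-|\ell|)\,e^{i\ell\theta}D^\epsilon_\ell\ge0, \label{toeplitz}
\end{equation}
where
\[
D^\epsilon_\ell=\frac1{\epsilon^2}\iint W\!\left(\frac{\Phi(x,s)-\ell r_0-u(s-\ell s_0)}{\epsilon^2},\frac{s-\ell s_0}{\epsilon}\right)dx\,ds .
\]
Since $\Phi$ is odd in $s$ and $\tilde W=W$, we have $D^\epsilon_{-\ell}=\overline{D^\epsilon_\ell}$. We find the limit of each term as $\epsilon\to0$.

\emph{Terms with $\ell\ge2$.} Only an interval of $s$ of length $O(\epsilon)$ contributes. By (c), the contributing $x$ lie in shrinking neighbourhoods of the finitely many simple roots of $\Phi(\cdot,\ell s_0)-\ell r_0$. There $|\partial_x\Phi|$ is bounded below, so these $x$ have measure $O(\epsilon^2)$ for each $s$. Hence $D_\ell^\epsilon=O(\epsilon)$.

\emph{The term $\ell=1$.} By (a), the contributing $x$ tend to $0$. There Taylor's theorem gives
\[
\Phi(x,s)-r_0-u(s-s_0)=\tfrac12\alpha x^2+\tfrac12\beta(s-s_0)^2+o\big(x^2+(s-s_0)^2\big),
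\]
so in fact $x=O(\epsilon)$. Substituting $x=\epsilon z$ and $s=s_0+\epsilon y$ gives
\begin{equation}
D_1^\epsilon\to\iint W\big(\tfrac12\alpha z^2+\tfrac12\beta y^2,y\big)dz\,dy=\iint\hat W\,m_1\,d\lambda dp,\qquad |m_1|=\frac{2\pi}{|\lambda|\sqrt{|\alpha\beta|}} . \label{m1}
\end{equation}
Here $m_1(\lambda,p)$ is the Fresnel integral $\iint e^{i\lambda(\alpha z^2+\beta y^2)/2+ipy}dzdy$, which is continuous for $\lambda\neq0$. To justify the exchange of integrals, insert $e^{-\delta(z^2+y^2)}$. The resulting Gaussian integrals are bounded by $|m_1|$, so dominated convergence applies as $\delta\to0$.

\emph{The term $\ell=0$.} Substituting $s=\epsilon^2t$ gives
\[
D_0^\epsilon=\int dt\int W\big(t(\gamma_s(x)-u),\epsilon t\big)dx ,
\]
where only $s=O(\epsilon)$ contributes. By (b), for small $s$ the image of the measure $dx$ under $\gamma_s$ has a density $\nu_s$ on a fixed neighbourhood of $u$, with a Lipschitz constant independent of $s$. Since $W$ has zero mean in $v$, for large $|t|$ the inner integral equals
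\[
\frac1{|t|}\int W(v,\epsilon t)\big[\nu_s(u+v/t)-\nu_s(u)\big]dv=O(t^{-2}),
\]
uniformly in small $\epsilon$. For bounded $t$ it is bounded in the periodic case, and is $O(|t|^{-1/d})$ in the polynomial case by Eq.~\eqref{sublevel}. Dominated convergence gives $D_0^\epsilon\to D_0=\int dt\int W(t(U'(x)-u),0)dx$.

To evaluate $D_0$, let $\Omega(v)=\int_{-v}^vW(v',0)dv'$, a smooth odd function of compact support. Restricting to $|t|\le T$ and integrating over $t$ first gives, for large $T$,
\[
\int\frac{\Omega\big(T(U'(x)-u)\big)}{U'(x)-u}dx=\int\nu(u+v/T)\frac{\Omega(v)}vdv\ \longrightarrow\ \nu(u)\int\frac{\Omega(v)}vdv .
\]
Now $\Omega(v)=\iint\hat W\,(2/\lambda)\sin(\lambda v)\,d\lambda dp$. The truncations of $\int\sin(\lambda v)dv/v=\pi\operatorname{sgn}\lambda$ are uniformly bounded, so
\begin{equation}
D_0=\iint\hat W\,m_0\,d\lambda dp,\qquad m_0=\frac{2\pi\nu(u)}{|\lambda|}. \label{m0}
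\end{equation}

\emph{Conclusion.} In Eq.~\eqref{toeplitz} let $\epsilon\to0$, divide by $M$, and let $M\to\infty$. This gives
\[
\iint|\hat w|^2\big[m_0+2\operatorname{Re}(e^{i\theta}m_1)\big]d\lambda dp\ge0 .
\]
Choose $w=\partial_v[e^{iv}b(v/R,y/R)]$ with $0\ne b\in C_c^\infty$. Then $|\hat w|^2$ is proportional to $\lambda^2|\hat b(R(\lambda-1),Rp)|^2$, which concentrates at $(1,0)$ as $R\to\infty$. The functions $\lambda^2m_0$ and $\lambda^2m_1$ are continuous there and are $O(|\lambda|)$ everywhere. Hence $m_0+2\operatorname{Re}(e^{i\theta}m_1)\ge0$ at $(1,0)$ for every $\theta$. So $2|m_1|\le m_0$, which is Eq.~\eqref{fb}.
\end{proof}

\section{Deriving the equation of motion: kernels}\label{sec:kernel}

We assume Postulates~\ref{P1} and~\ref{P2} in the kernel class and show that $\phi=S_\hbar$.

\emph{Weak gratings.} For $U=\sin x$ we have $\Phi=\phi(s)\cos x$ and $G_\lambda=J_0(\lambda\phi)=1-\lambda^2\phi^2/4+O(\lambda^4)$. By Lemma~\ref{remove}(i) and the limit $\lambda\to0$, the function $\phi^2$ is conditionally negative definite. Therefore
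\begin{equation}
\phi(s)^2=\int_{[0,\infty)}S_k(s)^2\,\mu(dk). \label{screw}
\end{equation}
Divide by $s^2$ and let $s\to0$. Fatou's lemma shows that $\mu$ is finite, and dominated convergence then shows that its mass is $\phi'(0)^2=1$. (The same argument shows that $\phi'(0)=0$ would force $\phi\equiv0$.)

We may now differentiate Eq.~\eqref{screw} twice under the integral. Thus $\phi$ is $C^2$ wherever it is non-zero, and there
\[
\phi\phi'=\int S_kS_k'\,d\mu,\qquad \phi'^2+\phi\phi''=\int\Big(\cos^2\frac{ks}2-\sin^2\frac{ks}2\Big)d\mu .
\]
Define the non-negative quantities
\[
A(s)=\int\sin^2\frac{ks}2\,d\mu,\qquad B(s)=\int\Big(S_k'-\frac{\phi'}{\phi}S_k\Big)^2d\mu=\int\cos^2\frac{ks}2\,d\mu-\phi'^2 .
\]
Then
\begin{equation}
1-\phi'^2=A+B,\qquad \phi\phi''=B-A, \label{AB}
\end{equation}
which proves Eq.~\eqref{weak}.

If $\mu$ is concentrated at $0$, then $\phi=S_0$ by continuity, and we are done. Otherwise $\mu$ gives positive weight to some $[k_1,k_2]\subset(0,\infty)$. For $0<s<2\pi/k_2$ we then have
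\begin{equation}
\phi(s)>0,\qquad A(s)>0,\qquad |\phi(\ell s)|<\ell\phi(s)\quad(\ell\ge2). \label{strict}
\end{equation}
The last inequality follows from Eq.~\eqref{screw} and $|\sin\ell y|\le\ell|\sin y|$, which is strict when $\sin y\ne0$. The function $\phi''$ cannot vanish on this whole range, since then $\phi(s)=s$ and $A+B=0$. Fix an open subinterval $I$ on which $\phi''\ne0$.

\emph{Strong gratings.} Apply Lemma~\ref{fringe} at any $s_0\in I$, with $r=\phi$, $u=\phi'$, $\alpha=-\phi$ and $\beta=\phi''$. Condition (a) is clear. Condition (b) holds because $|u|<1$ by Eq.~\eqref{AB}. Condition (c) holds because, by Eq.~\eqref{strict}, the value $\ell\phi(s_0)$ is not taken. Since $\nu(u)=2/\sqrt{1-u^2}$, Eq.~\eqref{fb} becomes Eq.~\eqref{strong}, that is, $|B-A|\ge A+B$. As $A>0$, this forces $B=0$ on $I$.

The integrand of $B$ is continuous in $k$. Hence every $k$ in the support of $\mu$ satisfies $S_k'=(\phi'/\phi)S_k$ on $I$, so $S_k$ is a non-zero multiple of $\phi$ there. Since $S_k''=-k^2S_k/4$, at most one $k\ge0$ has this property. Thus $\mu$ is concentrated at a single $\hbar>0$, and $|\phi|=|S_\hbar|$ on all of $\R$.

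\emph{The sign.} Let $s_*=2\pi/\hbar$. By continuity $\phi=S_\hbar$ on $[-s_*,s_*]$. Apply Lemma~\ref{remove}(i) to $U=\sin x+\sin2x$, for which $\Phi_U=\phi(s)\cos x+\phi(2s)\cos2x$. We have $G_\lambda(s_*)=1$, so $G_\lambda$ has period $s_*$ for every $\lambda$. Its $\lambda^3$ coefficient is a non-zero multiple of $\phi(s)^2\phi(2s)$. Since $\phi^2$ has period $s_*$ and isolated zeros, $\phi(2s)$ has period $s_*$ too. Hence $\phi$ has period $2s_*$, and $\phi=S_\hbar$ everywhere.

\section{Deriving the equation of motion: power series}

We assume Postulates~\ref{P1} and~\ref{P2} in the series class. We show that for some $\hbar\ge0$ every $c_n$ equals $c_n^\hbar=(\hbar/2)^{2n}/(2n+1)!$. These are the coefficients of $S_\hbar$, for which
\begin{equation}
\Phi^\hbar_V(q,\eta)=\frac{V(q+\hbar\eta/2)-V(q-\hbar\eta/2)}{\hbar},\qquad \Phi^0_V(q,\eta)=\eta V'(q). \label{moyalphase}
\end{equation}

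\emph{The first coefficient.} Suppose that $c_1<0$. Take $U=x^3/3$, so that $\Phi=sx^2+2c_1s^3$, and take $s_0=1$. Then $\alpha=2$, $\beta=12c_1$ and $u=6c_1<0$, so (a) and (b) hold and $\nu(u)=0$. The only critical value of $\Phi(\cdot,\ell)$ is $2c_1\ell^3\ne2c_1\ell$, so (c) holds. This contradicts Eq.~\eqref{fb}. Hence $c_1\ge0$, and we define $\hbar=\sqrt{24c_1}$, so that $c_1=c_1^\hbar$.

\emph{A test potential.} Suppose that $n\ge2$ is the first index with $\Delta=c_n-c_n^\hbar\ne0$. Let $U$ be the odd polynomial with
\[
U'(x)=\gamma(x)=x^2\big(1+\sigma x^{2n-2}+x^{2n}\big),\qquad \sigma=-\operatorname{sgn}\Delta .
\]
The factor in parentheses is positive on $\R$. Put $b=\sigma(2n)!\,\Delta<0$ and $y=\hbar s/2$. We have
\[
\Phi(x,s)=\Phi_U^\hbar(x,s)+s^{2n+1}\big(b+\tfrac12(2n+2)!\,\Delta\,x^2\big)+\mathrm{const}\cdot s^{2n+3}.
\]
At a small value $s_0=s>0$, the quantities of Lemma~\ref{fringe} are therefore
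\begin{align}
u&=\gamma(y)+(2n+1)\,b\,s^{2n}+O(s^{2n+2}),\label{uexp}\\
\beta&=\tfrac\hbar2\gamma'(y)+2n(2n+1)\,b\,s^{2n-1}+O(s^{2n+1}),\notag\\
\alpha&=\tfrac2\hbar\gamma'(y)+O(s^{2n+1})=2s+O(s^3),\notag\\
\alpha\beta&=\gamma'(y)^2+4n(2n+1)\,b\,s^{2n}+O(s^{2n+2}).\label{abexp}
\end{align}
For $\hbar=0$, the expression $\frac2\hbar\gamma'(y)$ is read as $2s$.

\emph{Conditions (a) and (b).} For small $s$ we have $\alpha\beta\ne0$. The polynomial $(\gamma_s(x)-\gamma_s(0))/x^2$ is monic and tends coefficientwise to $1+\sigma x^{2n-2}+x^{2n}$. Hence there is $c>0$ with
\begin{equation}
\gamma_s(x)-\gamma_s(0)\ge c\,x^2\quad\text{for all $x$ and all small $s$.} \label{coercive}
\end{equation}
This gives (a). The number $u$ is small and non-zero, and $\gamma$ has finitely many critical values. This gives (b).

\emph{Condition (c).} We show that (c) holds for some arbitrarily small $s$. Let $P(\rho,t)$ be the discriminant of $\Phi(x,t)-\rho$ with respect to $x$. It is a non-zero polynomial, and for $t\ne0$ it vanishes at every critical value $\rho$ of $\Phi(\cdot,t)$.

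The polynomial $r$ is non-zero and has no terms of degree below three. The polynomials $\ell\,r(t/\ell)$, $\ell\ge2$, are therefore distinct. As a polynomial in $\rho$ over $\R[t]$, $P$ has finitely many roots. So $P(\ell r(s),\ell s)$ vanishes identically in $s$ for only finitely many $\ell$. For each other $\ell$, condition (c) fails for finitely many $s$, and together these form a countable set.

Now fix one of the finitely many exceptional $\ell$. By Eq.~\eqref{coercive}, any real solution of $\Phi(x,\ell s)=\ell r(s)$ has $x=O(s)$ as $s\to0$. Since $\gamma''(0)=2$, the only critical point in that range is $x=0$. Its critical value $r(\ell s)$ differs from $\ell r(s)$ for small $s$. Hence (c) holds for all sufficiently small $s$ outside a countable set, and Lemma~\ref{fringe} applies to those $s$.

\emph{The contradiction.} If $\hbar=0$, Eq.~\eqref{uexp} gives $u<0$. Since $\gamma\ge0$, we get $\nu(u)=0$, which contradicts Eq.~\eqref{fb}.

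If $\hbar>0$, then $u$ is small and positive, and $\gamma(x)=u$ has exactly two solutions, which differ by a sign. Near $x=0$ we can write $\gamma'(x)^2=\Gamma(\gamma(x))$, with $\Gamma$ analytic and $\Gamma'(0)=4$. Then $\nu(u)=2/\sqrt{\Gamma(u)}$. As $\alpha\beta>0$, Eq.~\eqref{fb} says that $\alpha\beta\ge\Gamma(u)$. But Eq.~\eqref{uexp} gives $\Gamma(u)=\gamma'(y)^2+4(2n+1)bs^{2n}+O(s^{2n+2})$. With Eq.~\eqref{abexp},
\[
\alpha\beta-\Gamma(u)=4(n-1)(2n+1)\,b\,s^{2n}+O(s^{2n+2})<0
\]
for small $s$. This is again a contradiction. Hence $c_n=c_n^\hbar$ for all $n$.

\section{Deriving the states}\label{sec:states}

In both classes the phase of a pulse is now given by Eq.~\eqref{moyalphase}. Every real $C^1$ function is a limit of polynomials, and also of trigonometric polynomials, locally uniformly together with its derivative. By dominated convergence, $C_V$ is positive definite for every real $V\in C^1(\R)$.

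\emph{The case $\hbar>0$.} For a bounded continuous function $a$, define
\[
C^a(\eta)=\int a(q+\hbar\eta/2)\,\overline{a(q-\hbar\eta/2)}\,F_\eta(dq).
\]
Let $a\in C_c^\infty(\R)$ with $\sup|a|<1$. The function
\[
\frac{a(x)+e^{i(\kappa x+\theta)}}{1+\overline{a(x)}\,e^{i(\kappa x+\theta)}}=\sum_{j\ge0}a_j(x)e^{ij(\kappa x+\theta)},\qquad a_0=a,\quad a_j=(1-|a|^2)(-\bar a)^{j-1}\ \ (j\ge1),
\]
is smooth and has modulus one. It therefore equals $e^{-iV(x)/\hbar}$ for a smooth real $V$. Averaging $C_V$ over $\theta$ shows that $\sum_je^{ij\kappa\hbar\eta}C^{a_j}(\eta)$ is positive definite. The series converges locally uniformly in $\eta$, and uniformly in $\kappa$. As $\kappa\to\infty$, the terms with $j\ge1$ tend to zero as distributions by the Riemann--Lebesgue lemma. So $C^a$ is positive definite. It is also continuous and has compact support, and hence
\begin{equation}
\int C^a(\eta)\,d\eta\ge0. \label{mask}
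\end{equation}
By homogeneity this holds for every $a\in C_c^\infty(\R)$.

Let $b_\delta\ge0$ be a smooth approximate identity of compact support. Insert $a(x)=\sum_jz_je^{i\xi_jx}b_\delta(x-t-\hbar\eta_j)$ into Eq.~\eqref{mask} and integrate over $t\in\R$. This gives
\[
\sum_{j,l}z_j\bar z_l\int \chi(\xi_j-\xi_l,\eta)\,e^{i\hbar(\xi_j+\xi_l)\eta/2}\,(b_\delta*\tilde b_\delta)\big(\hbar(\eta-\eta_j+\eta_l)\big)\,d\eta\ge0 .
\]
Let $\delta\to0$ and absorb the phase $e^{i\hbar\xi_j\eta_j/2}$ into $z_j$. The result is Eq.~\eqref{klm}. By the KLM theorem, $f$ is the Wigner function of a density operator.

\emph{The case $\hbar=0$.} Here $C_V(\eta)=\int e^{-i\eta V'(q)}F_\eta(dq)$, and $V'$ can be any continuous function. Given an interval $I$, let $V'$ tend pointwise to $0$ on $I$ and to $-\kappa$ outside it. Then $F_\eta(I)+e^{i\kappa\eta}F_\eta(\R\setminus I)$ is positive definite in $\eta$. Letting $\kappa\to\infty$ shows that $F_\eta(I)$ is positive definite.

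The function $\chi(\xi,\eta)$ is a pointwise limit of finite Riemann sums $\sum_Ie^{i\xi q_I}F_\eta(I)$ with $q_I\in I$. Each sum is positive definite on $\R^2$, and hence so is $\chi$. By Bochner's theorem $f$ is a probability measure. This completes the proof of Theorem~\ref{main}.

\section{One Planck constant for all degrees of freedom}

We prove Corollary~\ref{many}. The potential $\sin(\boldsymbol\kappa\cdot\mathbf q+\theta)$ now has the phase $\phi(\kappa_1\eta_1,\dots,\kappa_N\eta_N)\cos(\boldsymbol\kappa\cdot\mathbf q+\theta)$. The reduced state of the first degree of freedom is admissible for $\phi(s,0,\dots,0)$. By Theorem~\ref{main}, this function is $S_\hbar(s)$ for some $\hbar\ge0$.

Next take $V=-\lambda\sin(\kappa\sum_jq_j-a)$, average over $a$, and let $\kappa\to\infty$, as in Lemma~\ref{remove}(i). This shows that $J_0(\lambda\phi(\mathbf s))$ is positive definite on $\R^N$. So $\phi^2$ is conditionally negative definite and $|\phi|$ is subadditive. If $\sum_jt_j=0$, then $|\phi(\mathbf t)|\le M|\phi(\mathbf t/M)|\to0$ as $M\to\infty$. Subadditivity then gives $|\phi(\mathbf s+\mathbf t)|=|\phi(\mathbf s)|$, and hence $|\phi(\mathbf s)|=|S_\hbar(\sum_js_j)|$. Each connected component of the set where this is non-zero meets the first axis. Continuity therefore fixes the sign.

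\section{Two sufficient conditions for admissibility}\label{sec:origin}

\emph{The generalised Born rule.} The canonical symmetries of Ref.~\cite{JTD} are postulated to hold for measurements as well as for the evolution. They contain the translations and, as a product of two switches, every squeezing. We take this to mean that if a square-integrable state $g$ defines an effect, then so does
\[
g_{abc}(q,p)=g\big(c(q-a),(p-b)/c\big),\qquad a,b\in\R,\quad c>0 .
\]

\begin{lemma}
Let $f$ and $g$ be square-integrable states with $\int f g_{abc}\,dqdp\ge0$ for all $a,b,c$. Then the momentum marginal of $f$ is a probability distribution.
\end{lemma}

\begin{proof}
Let $F(q,\eta)$ and $G(q,\eta)$ be the densities of the partial Fourier transforms of $f$ and $g$. By Plancherel's theorem,
\[
c\iint e^{-i\eta b}F(q,\eta)\,\overline{G(c(q-a),c\eta)}\,dq\,d\eta\ge0 .
\]
Multiply by $|\int w(\eta')e^{i\eta' b}d\eta'|^2$ with $w\in C_c^\infty$, and integrate over $b$. This replaces $e^{-i\eta b}$ by $2\pi(w*\tilde w)(\eta)$, which has compact support. The integral over $a$ then converges absolutely and gives $\int(w*\tilde w)(\eta)\,\chi_f(0,\eta)\,\overline{\chi_g(0,c\eta)}\,d\eta\ge0$. Letting $c\to0$ shows that $\chi_f(0,\cdot)$ is positive definite.
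\end{proof}

A pulse maps square-integrable states to square-integrable states. In a theory that allows pulses and has one such effect $g$, every square-integrable state is therefore admissible.

\emph{Evolution with kinetic energy.} Let $H=p^2/2m+V(q)/T$ act for a time $T$, and put $\tau=t/T$. The kinetic energy contributes the usual term $-(p/m)\partial_qf$, so
\begin{equation}
\partial_\tau F=-i\Phi_VF+i\frac Tm\,\partial_q\partial_\eta F . \label{finite}
\end{equation}

\begin{lemma}
Suppose that, for a sequence $T\to0$, Eq.~\eqref{finite} has a weak solution $F^T_\tau$ on $0\le\tau\le1$ that starts from the state $f$. Suppose that its transform $\chi^T_\tau(\xi,\eta)$ is measurable and, on each line through the origin of the $(\xi,\eta)$ plane, is the characteristic function of a probability distribution. Then $C_V$ is positive definite.
\end{lemma}

\begin{proof}
The hypothesis gives $|\chi^T_\tau|\le1$. The pairing $\langle F^T_\tau,\varphi\rangle$ is therefore defined, by Fourier transformation in $q$, for every $\varphi(q,\eta)$ of compact support that is continuous together with two $q$-derivatives. A weak solution satisfies
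\[
\int_0^1\Big\langle F^T_\tau,\ \partial_\tau\varphi-i\Phi_V\varphi+i\frac Tm\partial_q\partial_\eta\varphi\Big\rangle d\tau+\langle F,\varphi|_{\tau=0}\rangle=0
\]
for all smooth $\varphi$ of compact support in $\R^2\times[0,1)$, where $F$ is the transform of $f$.

Along a subsequence, $\chi^T$ has a weak-$*$ limit $\chi^0$ in $L^\infty$, which satisfies this identity with $T=0$. Mollifying in $\eta$ extends the limiting identity to the test functions $\varphi(\tau)=-\int_\tau^1e^{i(\tau-\tau')\Phi_V}\zeta(\tau')d\tau'$, with $\zeta$ smooth and of compact support. These obey $\partial_\tau\varphi-i\Phi_V\varphi=\zeta$. It follows that $\chi^0$ agrees almost everywhere with the continuous function $\int e^{i\xi q-i\tau\Phi_V}F_\eta(dq)$.

For $w\in C_c^\infty(\R)$ and continuous $b\ge0$ of compact support, the hypothesis gives
\[
\iiint\chi^T_\tau(v\eta,\eta)\,(w*\tilde w)(\eta)\,b(v,\tau)\,d\eta\,dv\,d\tau\ge0 .
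\]
This is the pairing of $\chi^T$ with the integrable function $(w*\tilde w)(\eta)\,b(\xi/\eta,\tau)/|\eta|$, so it also holds for $\chi^0$. Concentrating $b$ at $(v,\tau)=(0,1)$ gives $\int C_V\,(w*\tilde w)\ge0$.
\end{proof}

In the series class it is enough to consider confining potentials. Indeed, for $2j>\deg V$ the potential $V+\delta q^{2j}$ is confining for $\delta>0$, and $C_{V+\delta q^{2j}}\to C_V$ pointwise as $\delta\to0$.

\end{document}
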